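\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\laps}{(-\Delta)^{s}}
\newcommand{\m}{\widetilde{m}}
\newcommand{\s}{\widetilde{s}}
\newcommand{\betau}{\overline{\beta}}

\begin{document}

\title{\bf An elementary proof of the transformation\\
of self-similar profiles for fractional\\ porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stan, del Teso and V\'azquez found that a power of a self-similar profile of
the fractional porous medium equation is, up to a constant factor, a profile of
the porous medium equation with fractional pressure. Their argument depends on
the theory of Barenblatt solutions of the first equation. We replace that
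theory by one integral inequality, which shows that two profiles cannot cross.
The three cases of their theorem then follow together from the divergence
theorem on a ball. Symmetry, decay and finite mass are not assumed.
\end{abstract}

\section{Introduction}

This note deals with two nonlinear diffusion equations in $\RN$, $N\ge1$:
\[
u_t+\laps u^m=0, \tag{M1}\label{M1}
\]
\[
v_t=\nabla\cdot\big(v^{\m-1}\nabla(-\Delta)^{-\s}v\big). \tag{M2}\label{M2}
\]
Throughout, $s,\s\in(0,1)$ and $m>m_c=(N-2s)_+/N$, so that
$\beta_1=1/(N(m-1)+2s)$ is positive. The function
$t^{-N\beta_1}\phi_1(xt^{-\beta_1})$ solves \eqref{M1} when
\begin{equation}\label{prof1}
\laps\phi_1^m=\beta_1\nabla\cdot(y\,\phi_1).
\end{equation}
Stan, del Teso and V\'azquez \cite[Theorem 3.1]{STV} discovered that a multiple
of $\phi_1^m$ is then a self-similar profile of \eqref{M2}, with $\m=2-1/m$ and
$\s=1-s$. Some explicit profiles of both models had been computed by Huang
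\cite{Huang}. The survey \cite{Survey} restates the theorem and refers to
\cite{STV} for its proof.

That proof passes from \eqref{prof1} to the vector identity
\begin{equation}\label{flux}
\nabla(-\Delta)^{s-1}\phi_1^m=-\beta_1\,y\,\phi_1,
\end{equation}
which also appears in \cite{Vaz}, and multiplies it by a power of $\phi_1$. The
computation takes a few lines, but the removal of the divergence is only
attributed to decay at infinity. Decay alone is not a sufficient reason when
$N\ge2$, since a nonzero divergence-free field can have compact support. In
fact \eqref{flux} makes $y\,\phi_1$ curl-free, which says exactly that $\phi_1$
is radial. So every proof of \eqref{flux} has to account for this symmetry.

In \cite{STV}, symmetry, positivity and decay are imported from V\'azquez's
work on the Barenblatt solution \cite{Vaz}. To apply it to a given solution of
\eqref{prof1}, one must know that the mass is finite and then invoke uniqueness
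for \eqref{M1} with Dirac data (see also \cite{GMP}). This brings in the Cauchy
theory of \cite{PQRV}, the evolution equation of the Riesz potential, and a
separate treatment of $N=1$, $s\ge1/2$.

Our simplification consists in removing all of this material. It is replaced by
Lemma \ref{lem}, a one-page argument on the stationary equation that uses only
calculus. After the lemma the theorem takes a few lines, with no decay
estimates and no distinction of dimensions or types of self-similarity.

The transformation and the final multiplication are due to \cite{STV}, and the
ingredients of the lemma have precedents. Taking the minimum of two solutions
is a form of Kato's inequality, a standard tool for steady states of linear
fractional Fokker--Planck equations \cite{MT,Laf}. Related $L^1$ comparisons of
self-similar profiles are used for convection-diffusion in \cite{AEZ} and for
the fractional $p$-Laplacian in \cite{VazP}. Our cutoff estimate is a
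stationary version of the $L^1$ estimates of Herrero and Pierre \cite{HP} and
of Bonforte and V\'azquez \cite{BV}.

\section{Preliminaries on the profiles of Model 1}

We use the representation
\[
\laps w(y)=\int\delta_zw(y)\,d\mu(z),\qquad
\delta_zw(y)=2w(y)-w(y+z)-w(y-z),
\]
where $d\mu(z)=c_{N,s}|z|^{-N-2s}dz$ and $c_{N,s}>0$. Integrals are over $\RN$
unless stated otherwise. By a \emph{profile} we mean a classical solution
$\phi\ge0$, $\phi\not\equiv0$, of \eqref{prof1}. That is, $\phi\in C^2(\RN)$,
the equation holds pointwise, and
\begin{equation}\label{tail}
\int\phi^m(1+|y|)^{-N-2s}\,dy<\infty,
\end{equation}
as is needed to define $\laps\phi^m$.

\emph{Every profile is positive.} Indeed, at a zero $y$ of $\phi$ we have
$\nabla\phi(y)=0$, so \eqref{prof1} reads $\int\phi^m(y+z)\,d\mu(z)=0$ and
forces $\phi\equiv0$. In particular $\phi^m\in C^2(\RN)$.

\begin{lemma}\label{lem}
Let $\phi,\psi$ be profiles, one of them bounded if $m>1$. Then
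$f=\min\{\phi,\psi\}$ is integrable, and either $f\equiv\phi$ or $f\equiv\psi$.
\end{lemma}

\begin{proof}
(1) \emph{The minimum is a supersolution.} For each $y$, let $h_y$ be the
function $\phi$ if $\phi(y)\le\psi(y)$, and the function $\psi$ otherwise. Then
$h_y\ge f$, with equality at $y$. Hence $\nabla h_y(y)=\nabla f(y)$ wherever
the locally Lipschitz function $f$ is differentiable, and
\begin{equation}\label{split}
\delta_zf^m(y)=\delta_zh_y^m(y)+(h_y^m-f^m)(y+z)+(h_y^m-f^m)(y-z).
\end{equation}
Integrating in $z$ and using the equation for $h_y$ at the point $y$, we get
for a.e.\ $y$
\begin{equation}\label{super}
\laps f^m=\beta_1\nabla\cdot(yf)+D,\qquad
D(y)=2\int(h_y^m-f^m)(y+z)\,d\mu(z)\in[0,\infty].
\end{equation}

(2) \emph{The defect $D$ vanishes.} Fix a radially nonincreasing
$\zeta\in C_c^\infty(\RN)$ with $\zeta(0)=1$. The continuous function
$\laps\zeta$ is negative wherever $\zeta=0$. So $\{\laps\zeta\ge0\}$ is a
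compact subset of $\{\zeta>0\}$, and therefore $\laps\zeta\le C\zeta$ in $\RN$.
For $R\ge1$ put
\[
\zeta_R(y)=\zeta(y/R),\qquad I(R)=\int f\zeta_R,\qquad
\gamma=2s-N(1-m)_+>0 .
\]
Note that
$\int\zeta_R\nabla\cdot(yf)=-\int f\,y\cdot\nabla\zeta_R=RI'(R)\ge0$.
Testing \eqref{super} with $\zeta_R$ gives
\begin{equation}\label{key}
\begin{split}
\beta_1RI'(R)+\int D\zeta_R=\int f^m\laps\zeta_R
&\le CR^{-2s}\int f^m\zeta_R\\
&\le CR^{-\gamma}\big(1+I(R)\big),
\end{split}
\end{equation}
with constants independent of $R$. The last step is H\"older's inequality
$\int f^m\zeta_R\le I(R)^m(\int\zeta_R)^{1-m}$ if $m\le1$, and the boundedness
of $f$ if $m>1$. The equality is obtained by integrating
$\int\zeta_R\,\delta_zf^m\,dy=\int f^m\delta_z\zeta_R\,dy$ against $d\mu(z)$.
The order of integration can be exchanged on the right by \eqref{tail}, and on
the left because \eqref{split} writes the integrand as an integrable function
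plus a nonnegative one.

Both terms on the left of \eqref{key} are nonnegative. Keeping the first, we
find $(\log(1+I))'\le CR^{-1-\gamma}$. Thus $I$ is bounded and $f\in L^1(\RN)$.
Keeping the second and letting $R\to\infty$, we find $D=0$ a.e. Take one point
$y$ with $D(y)=0$. By continuity, $f\equiv h_y$.
\end{proof}

\section{Model 2. The correspondence between the models}

\subsection{Preliminaries on the pressure}

Let $\s=1-s$. The operator $G=\nabla(-\Delta)^{-\s}$, with symbol
$i\xi|\xi|^{2s-2}$, is understood as a singular integral (cf.\ \cite{BIK}):
\begin{equation}\label{G}
Gw(y)=\frac1{2s}\int\big(w(y+z)-w(y-z)\big)\,z\,d\mu(z).
\end{equation}
This also covers the cases in which the Riesz potential itself diverges. If
\begin{equation}\label{tailG}
w\in C^2(\RN),\qquad \int|w|\,(1+|y|)^{1-N-2s}\,dy<\infty,
\end{equation}
then $Gw\in C^1$ and $\nabla\cdot Gw=-\laps w$. This standard fact is checked
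in the Appendix.

\subsection{The three types of self-similarity}

Put $\kappa=N(\m-1)+2-2\s$ and $v(x,t)=L(t)^{-N}\Phi(y)$, $y=x/L(t)$. The two
sides of \eqref{M2} become $-L'L^{-N-1}\nabla\cdot(y\,\Phi)$ and
$L^{-N-\kappa}\nabla\cdot(\Phi^{\m-1}G\Phi)$. When $L^{\kappa-1}L'$ equals a
constant $b$, the profile equation is therefore
\begin{equation}\label{prof2}
\nabla\cdot\big(\Phi^{\m-1}\nabla(-\Delta)^{-\s}\Phi\big)
=-b\,\nabla\cdot(y\,\Phi).
\end{equation}

\noindent$\bullet$ \textbf{First type, $\kappa>0$.} Here $L=t^{\beta_2}$ and
$b=\beta_2=1/\kappa$.

\smallskip
\noindent$\bullet$ \textbf{Second type (extinction), $\kappa<0$.} Here
$L=(T-t)^{-\betau_2}$ and $b=\betau_2=-1/\kappa$.

\smallskip
\noindent$\bullet$ \textbf{Third type (eternal), $\kappa=0$.} Here $L=e^{ct}$
and $b=c>0$ is arbitrary.

\subsection{The transformation}

\begin{teor}[Stan, del Teso, V\'azquez]\label{thm}
Let $s\in(0,1)$ and $m>m_c$, and let $\phi_1$ be a profile, bounded if $m>1$.
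Set $\m=(2m-1)/m$, $\s=1-s$ and $m_1=N/(N+2s)$.

{\rm(i)} For $m>m_1$, the function
$\phi_2=(\beta_1/\beta_2)^{\frac m{1-m}}\phi_1^m$ solves \eqref{prof2} with
$b=\beta_2$.

{\rm(ii)} For $m<m_1$, the function
$\psi_2=(\beta_1/\betau_2)^{\frac m{1-m}}\phi_1^m$ solves \eqref{prof2} with
$b=\betau_2$.

{\rm(iii)} For $m=m_1$, that is $\m=(N-2+2\s)/N$, and any $c>0$, the function
$F=(\beta_1/c)^{\frac N{2s}}\phi_1^{\frac N{N+2s}}$ solves \eqref{prof2} with
$b=c$.
\end{teor}

\noindent{\sl Comments.} (a) Boundedness is implicit in \cite{STV}, where the
profile is smooth and decays at infinity. It is in fact automatic, see Remark
(i) below.

(b) For $m=1$ we have $\beta_1=\beta_2$, and the constant in (i) is read as $1$.

(c) In the arXiv version of \cite{STV}, the profile equation of the second type
is printed with right-hand side $\nabla\cdot(y\,\psi_2)$. The factor
$-\betau_2$, present there in the preceding formula for $v_t$, has been lost.
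It has to be restored: if $\psi_2$ satisfied both versions, then
$\nabla\cdot(y\,\psi_2)=0$ and so $\psi_2(0)=0$, contrary to positivity.

\begin{proof}
(1) \emph{Symmetry.} Let $Q$ be the reflection in a hyperplane through the
origin. Then $\phi_1\circ Q$ is a profile, and by Lemma \ref{lem} the
difference $\phi_1-\phi_1\circ Q$ does not change sign. Being odd under $Q$, it
vanishes. Thus $\phi_1$ is radial and, by the same lemma, integrable. It follows
that $w=\phi_1^m$ satisfies \eqref{tailG}. This is clear for $m\ge1$, and for
$m<1$ it is H\"older's inequality, since $N+2s-1\ge2s>N(1-m)$.

(2) \emph{The vector identity.} The $C^1$ field
$J=G\phi_1^m+\beta_1y\,\phi_1$ is divergence-free by \eqref{prof1}. It commutes
with all orthogonal maps, so $J(y)=j(|y|)\,y/|y|$ for $y\ne0$. Then
\[
|\partial B_r|\,j(r)=\int_{B_r}\nabla\cdot J\,dy=0\qquad\text{for all } r>0,
\]
which proves \eqref{flux}.

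(3) \emph{The power.} Let $\Phi=\lambda\phi_1^m$ with $\lambda>0$. Since
$m(\m-1)=m-1$, identity \eqref{flux} gives
\begin{equation}\label{flux2}
\Phi^{\m-1}G\Phi=-\lambda^{\m}\phi_1^{m-1}\,\beta_1y\,\phi_1
=-\beta_1\lambda^{\frac{m-1}m}\,y\,\Phi .
\end{equation}
Take $\lambda=(\beta_1/b)^{m/(1-m)}$, or $\lambda=1$ and $b=\beta_1$ if $m=1$.
Then the divergence of \eqref{flux2} is \eqref{prof2}. Finally,
$\kappa=(N+2s)(m-m_1)/m$ and $m_1/(1-m_1)=N/(2s)$, so the choices
$b=\beta_2,\ \betau_2,\ c$ give (i), (ii), (iii).
\end{proof}

\noindent{\bf Remarks.} (i) There are no unbounded profiles. To see this we use
an outside result, needed nowhere else in this note: for every $m>m_c$ there
exists a bounded positive solution $B$ of \eqref{prof1}
\cite[Theorem 1.1]{Vaz}, and it is smooth (see \cite[Section 2]{STV} and
\cite{VPQR}). For $a>0$ the function $B_a(y)=a^{2s}B(a^{1-m}y)$ is again a
bounded profile. Given any profile $\phi$, choose $a$ with $B_a(0)>\phi(0)$.
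Lemma \ref{lem} gives $\phi\le B_a$. Hence Theorem \ref{thm} holds without the
boundedness hypothesis.

(ii) It is noted in \cite{STV} that the conclusion holds weakly if the
smoothness of the Barenblatt profile is not used. Steps (2) and (3) give this
too. Let $\phi_1\in L^1\cap L^\infty$ be a positive radial solution of
\eqref{prof1} in distributions, and define $G\phi_1^m$ by duality,
$\langle G\phi_1^m,\eta\rangle=-\int\phi_1^m\,G\eta$. Step (2) applies to the
convolution of $J$ with any radial mollifier, so $J=0$. Then \eqref{flux2}
holds a.e., and \eqref{prof2} holds in distributions.

\section{Appendix: The divergence of the pressure gradient}

Let $w$ satisfy \eqref{tailG}. We check near a given point that $Gw\in C^1$ and
$\nabla\cdot Gw=-\laps w$. By linearity we may assume either that
$w\in C_c^2(\RN)$ or that $w$ vanishes near the point. Both cases rest on
\[
\nabla\cdot\big(z|z|^{-N-2s}\big)=-2s|z|^{-N-2s}.
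\]
In the first case we differentiate \eqref{G} under the integral sign and
integrate by parts in $z$:
\[
\nabla\cdot Gw(y)=-\frac1{2s}\int z\cdot\nabla_z\big(\delta_zw(y)\big)\,d\mu(z)
=-\int\delta_zw(y)\,d\mu(z).
\]
The boundary terms on $|z|=r$ are $O(r^{2-2s})$ as $r\to0$ and $O(r^{-2s})$ as
$r\to\infty$. In the second case
$Gw(y)=s^{-1}c_{N,s}\int w(x)(x-y)|x-y|^{-N-2s}dx$, and differentiating the
kernel gives
\[
\nabla\cdot Gw(y)=2c_{N,s}\int w(x)|x-y|^{-N-2s}\,dx=-\laps w(y).
\]

\section*{Comments and open problems}

\noindent$\bullet$ Lemma \ref{lem} also shows that a bounded profile is
determined by its mass, since two ordered continuous functions with the same
finite integral coincide.

\smallskip
\noindent$\bullet$ The proof of the lemma uses the pointwise equation. It would
be interesting to have an equally short proof of radial symmetry for
distributional solutions of \eqref{prof1}.

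\smallskip
\noindent$\bullet$ We have not addressed whether every positive solution of
\eqref{prof2} is radial. This would be needed to invert the transformation
without a symmetry assumption.

\end{document}
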